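\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\GR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Truncated moments of perpetuities\\ without Tauberian theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Jakubowski and Szewczak on the truncated critical moment of a perpetuity. The moment is compared with an explicit function by means of a maximum principle. The proof is self-contained and uses no integral transform, Tauberian theorem or renewal theorem. It also applies to non-affine distributional equations.
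\end{abstract}

\noindent{\em MSClassification 2020:} 60 H 25; 60 E 05; 26 A 12.

\section{Truncated moments and a maximum principle}

Let $(A,B)$ be a random vector with $A\geq 0$ and $B\geq 0$ such that, for some $\kappa>0$,
\begin{equation}\label{eq:ass}
\bP(A=1)<1,\qquad \bP(B=0)<1,\qquad \bE A^{\kappa}=1,\qquad \bE B^{\kappa}<+\infty.
\end{equation}
Take independent copies $(A_j,B_j)$, $j\geq 1$, of this vector, independent also of $(A,B)$, and form the perpetuity
\[ U=\sum_{k=1}^{\infty}B_k\prod_{j=1}^{k-1}A_j. \]
For $0<p<\kappa$ Jensen's inequality gives $\bE A^p<1$. So the $p$-th moments of the summands decay geometrically, and $\bE U^p<+\infty$. The law of $U$ solves
\begin{equation}\label{eq:fix}
U=_{\mathcal D}AU+B,
\end{equation}
and iterating (\ref{eq:fix}) shows that there is no other solution, since $A_1\cdots A_n\to0$ in probability. The monograph \cite{BDM16} is devoted to this equation.

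Two constants describe the large values of $U$:
\[ \mu=\bE A^{\kappa}\ln A\in(0,+\infty],\qquad
D=\bE\Delta\in(0,+\infty),\quad\text{where } \Delta=(AU+B)^{\kappa}-(AU)^{\kappa}. \]
Here $0\ln0=0$, and $\mu>0$ follows by putting $v=A^\kappa$ in the inequality $v\ln v>v-1$, $v\neq1$. The variable $\Delta\geq0$ is positive on $\{B>0\}$, so $D>0$. If $\kappa\leq1$, then $\Delta\leq B^{\kappa}$. If $\kappa>1$, then
\[ \Delta\leq\kappa B(AU+B)^{\kappa-1}\leq\kappa(A+B)^{\kappa}(1+U)^{\kappa-1}, \]
which is a product of independent integrable factors. In both cases $D<+\infty$.

We write $f\sim g$ if $f/g\to1$ at $+\infty$. When $\mu<+\infty$ and the law of $\ln A$ given $A>0$ is non-arithmetic, the theorem of Kesten \cite{Kes73}, Grincevi\v{c}ius \cite{Gri75} and Goldie \cite{Gol91} states that $\bP(U>t)\sim D(\kappa\mu)^{-1}t^{-\kappa}$. The tail behaves differently when $\mu=+\infty$ or when this law is arithmetic. Kevei \cite{Kev16,Kev17} described both situations under additional hypotheses.

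Jakubowski and Szewczak \cite[Theorem 1.1]{JS20} discovered that the truncated $\kappa$-th moment requires much less. The only further hypothesis concerns the function
\[ h(x)=\bE A^{\kappa}\ln^{+}(A\wedge e^x),\qquad x\geq0, \]
which is bounded exactly when $\mu<+\infty$.

\begin{theorem}[Jakubowski and Szewczak]\label{ThMain}
Assume (\ref{eq:ass}).

\noindent{\rm (i)} If $\bE A^{\kappa}\ln^+A<+\infty$, then
\begin{equation}\label{eq:fin}
\bE U^{\kappa}I\{U\leq t\}\sim\frac{D}{\mu}\ln t.
\end{equation}
{\rm (ii)} If $\bE A^{\kappa}\ln^+A=+\infty$ and $h(x)=x^{\rho}\ell(x)$, with $0\leq\rho<1$ and $\ell$ slowly varying, then
\begin{equation}\label{eq:inf}
\bE U^{\kappa}I\{U\leq t\}\sim D\,g_A(t),\qquad
g_A(t)=\frac{1}{(1-\rho)\,c_{\rho}}\,\frac{(\ln t)^{1-\rho}}{\ell(\ln t)},
\end{equation}
where $c_0=1$ and $c_{\rho}=\pi\rho/\sin(\pi\rho)$ for $0<\rho<1$.
\end{theorem}

Our contribution is a new proof. It follows three remarks on the statement and the method.

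\begin{remark}
In \cite{JS20} formula (\ref{eq:inf}) is stated without the proviso $\bE A^{\kappa}\ln^+A=+\infty$, but is proved under it. For bounded $h$ we have $g_A(t)\sim\ln t/\bE A^{\kappa}\ln^+A$. Then (\ref{eq:inf}) coincides with (\ref{eq:fin}) if $\bP(0<A<1)=0$ and contradicts (\ref{eq:fin}) otherwise. So the formulation above omits no valid case.
\end{remark}

\begin{remark}
The proof in \cite{JS20} regards $\bE U^{\kappa-\varepsilon}$ as a Laplace transform, finds its behavior as $\varepsilon\searrow0$, and returns to the truncated moment by Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT87}. That theorem is used in both (i) and (ii). We replace the passage to transforms and back by one observation: at a point of global maximum, a function is at least as large as any of its averages. Part (i) then follows by comparison with $x^+$. Part (ii) needs in addition one computation by dominated convergence, given in the Appendix.
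\end{remark}

\begin{remark}
The ingredients have classical sources. The change of measure (\ref{eq:xi}) is the one used by Goldie \cite{Gol91}, and (\ref{eq:LM}) is an integrated form of his renewal equation (see also \cite[Section 2]{Kev16}). Solving that equation would lead to the renewal function of a two-sided random walk, possibly with infinite mean (cf.\ \cite{Eri70} for positive steps). We only compare its solution with a test function, as in the Lyapunov function method for Markov chains \cite{MPW17}. The test function for (ii) imitates Abel's inversion of the kernel $y^{\rho-1}$ by the kernel $y^{-\rho}$. A comparison argument for a renewal equation, involving the same sine constant, is used for a different purpose in \cite{Kev26}.
\end{remark}

Since $\bE A^{\kappa}=1$, there is a real random variable $\xi$ with the law
\begin{equation}\label{eq:xi}
\bP(\xi\in\cdot\,)=\bE A^{\kappa}I\{A>0,\ \ln A\in\cdot\,\}.
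\end{equation}
It satisfies
\begin{equation}\label{eq:xi2}
\bE e^{-\kappa\xi}=\bP(A>0)\leq1,\qquad \bE\xi=\mu,\qquad
h(x)=\bE(\xi^+\wedge x)=\int_0^x\bP(\xi>y)\,dy.
\end{equation}
In particular $\bE\xi^-<+\infty$. Let $\cC$ be the linear space of continuous functions $f:\GR\to\GR$ that are bounded on $(-\infty,0]$ and are $o(e^{\kappa x})$ as $x\to+\infty$. For $f\in\cC$ the variable $f(x-\xi)$ is integrable by (\ref{eq:xi2}), and we set
\[ Lf(x)=f(x)-\bE f(x-\xi). \]
This operator obeys a version of l'H\^opital's rule. All limits below are taken as $x\to+\infty$.

\begin{lemma}\label{lem:max}
Let $M,J\in\cC$. If $J(x)\to+\infty$, $LM(x)\to d\in\GR$ and $LJ(x)\to c\in(0,+\infty)$, then $M(x)/J(x)\to d/c$.
\end{lemma}

\begin{proof}
We claim that if $W\in\cC$ and $LW<0$ on some half-line $(x_0,+\infty)$, then
\[ W\leq K:=\sup_{x\leq x_0}W(x)<+\infty. \]
Otherwise, for small $\varepsilon>0$, the function $W_{\varepsilon}(x)=W(x)-\varepsilon e^{\kappa x}$ also exceeds $K$ somewhere. It is at most $K$ on $(-\infty,x_0]$ and tends to $-\infty$ at $+\infty$, so it attains a global maximum at some $x_1>x_0$. This gives the contradiction
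\[ 0\leq W_{\varepsilon}(x_1)-\bE W_{\varepsilon}(x_1-\xi)
=LW(x_1)-\varepsilon e^{\kappa x_1}\big(1-\bE e^{-\kappa\xi}\big)<0. \]

For $b>d/c$ the claim applies to $W=M-bJ$ and yields $\limsup M/J\leq b$. For $b<d/c$ it applies to $W=bJ-M$ and yields $\liminf M/J\geq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Put
\[ M(x)=\bE(U\wedge e^x)^{\kappa}=e^{\kappa x}\,\bE(Ue^{-x}\wedge1)^{\kappa}. \]
By bounded convergence $M\in\cC$. Independence of $A$ and $U$ gives $\bE(AU\wedge e^x)^{\kappa}=\bE M(x-\xi)$. Hence, by (\ref{eq:fix}),
\begin{equation}\label{eq:LM}
LM(x)=\bE\Big[(AU+B)^{\kappa}\wedge e^{\kappa x}-(AU)^{\kappa}\wedge e^{\kappa x}\Big]\longrightarrow D,
\end{equation}
because the integrand tends to $\Delta$ and is dominated by $\Delta$.

Next we choose a Lipschitz function $J$ that vanishes on $(-\infty,0]$ and tends to $+\infty$. Any such function belongs to $\cC$.

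In case (i) take $J(x)=x^+$. For $x>0$,
\[ LJ(x)=\bE(\xi\wedge x)\longrightarrow\mu=:c. \]

In case (ii) take
\[ J(x)=\int_0^{x^+}\frac{dy}{h(a+y)}, \]
with $a>0$ from Lemma \ref{lem:abel}, which applies to $h$ by (\ref{eq:xi2}). For $x>0$, Fubini's theorem gives
\begin{align*}
LJ(x)&=\bE\big[J(x)-J(x-\xi^+)\big]-\bE\big[J(x+\xi^-)-J(x)\big]\\
&=\int_0^x\frac{\bP(\xi>y)\,dy}{h(a+x-y)}-\bE\int_0^{\xi^-}\frac{dy}{h(a+x+y)}.
\end{align*}
The last expectation is at most $\bE\xi^-/h(x)\to0$. Since $\bP(\xi>y)\,dy=dh(y)$, Lemma \ref{lem:abel} shows that
\[ LJ(x)\longrightarrow c_{\rho}=:c,\qquad J(x)\sim\frac{x^{1-\rho}}{(1-\rho)\ell(x)}\longrightarrow+\infty. \]

In both cases Lemma \ref{lem:max} gives $M(x)=(D/c)J(x)+o(J(x))$. As $J$ is Lipschitz, this implies $M(x)-M(x-1)=o(J(x))$, and therefore
\[ 0\leq M(x)-\bE U^{\kappa}I\{U\leq e^x\}=e^{\kappa x}\bP(U>e^x)
\leq\frac{M(x)-M(x-1)}{1-e^{-\kappa}}=o(J(x)). \]
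Thus $\bE U^{\kappa}I\{U\leq e^x\}/J(x)\to D/c$. With $x=\ln t$ this is (\ref{eq:fin}) in case (i) and (\ref{eq:inf}) in case (ii).
\end{proof}

\section{A consequence: truncated moments for non-affine equations}

The proof used the form of $AU+B$ only to check that $\Delta$ is integrable and has positive mean. It therefore gives a counterpart, for truncated moments, of Goldie's implicit renewal theorem \cite[Theorem 2.3]{Gol91}.

\begin{theorem}
Let $A,V,V'$ be non-negative random variables with $\bE A^{\kappa}=1$ and $\bP(A=1)<1$. Suppose that $V$ is independent of $A$, that $V'=_{\mathcal D}V$, and that $(V')^{\kappa}-(AV)^{\kappa}$ is integrable, with mean $d$. If $A$ satisfies the hypothesis of part {\rm (i)}, respectively {\rm (ii)}, of Theorem \ref{ThMain}, then, as $t\to+\infty$,
\[ \frac{\bE V^{\kappa}I\{V\leq t\}}{\ln t}\longrightarrow\frac{d}{\mu},
\qquad\text{respectively}\qquad
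\frac{\bE V^{\kappa}I\{V\leq t\}}{g_A(t)}\longrightarrow d. \]
\end{theorem}

\begin{proof}
Replace $U$ by $V$ and $AU+B$ by $V'$ in the preceding proof. The integrand in (\ref{eq:LM}) is now dominated by $|(V')^{\kappa}-(AV)^{\kappa}|$, so $LM(x)\to d$. The rest is unchanged.
\end{proof}

\begin{remark}
Under (\ref{eq:ass}) this covers $V=\sup_{k\geq1}B_kA_1\cdots A_{k-1}$. Indeed, $V\leq U<+\infty$, the variable $V'=AV\vee B$ has the same law as $V$, and $0\leq(V')^{\kappa}-(AV)^{\kappa}\leq B^{\kappa}$.
\end{remark}

\appendix
\section{On concave regularly varying functions}

Here we carry out the computation needed in case (ii). The first relation in (\ref{eq:abel}) is a standard fact \cite[Proposition 1.5.8]{BGT87}, and the second is an asymptotic form of Euler's beta integral. We derive both from the definition of regular variation, using one dominating function.

\begin{lemma}\label{lem:abel}
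Let $h$ be continuous, non-decreasing and concave on $[0,+\infty)$ and positive on $(0,+\infty)$, with $h(0)=0$. Suppose that $h(sx)/h(x)\to s^{\rho}$ for every $s>0$, where $0\leq\rho<1$. Then there is $a>0$ such that
\begin{equation}\label{eq:abel}
\frac{h(x)}{x}\int_0^x\frac{dy}{h(a+y)}\longrightarrow\frac{1}{1-\rho},
\qquad
\int_0^x\frac{dh(y)}{h(a+x-y)}\longrightarrow c_{\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $r\in(\rho,1)$ and choose $a>0$ so that $h(2y)\leq2^rh(y)$ for $y\geq a$. Given $s\in(0,1]$, apply this inequality $n$ times, where $1/s\leq2^n<2/s$. Since $x\leq2^n(a+sx)$, we get
\[ \varphi_x(s):=\frac{h(x)}{h(a+sx)}\leq2^{nr}\leq2s^{-r}. \]
Also, since $h$ is monotone, $\varphi_x(s_x)\to s^{-\rho}$ whenever $s_x\to s>0$. The first expression in (\ref{eq:abel}) equals $\int_0^1\varphi_x(s)\,ds$, so it tends to $1/(1-\rho)$ by dominated convergence.

For the second expression, consider the distribution function $F_x(s)=h(sx)/h(x)$ on $[0,1]$ and its quantiles $q_x(v)=\min\{s:F_x(s)\geq v\}$, $0<v<1$. Then
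\[ \int_0^x\frac{dh(y)}{h(a+x-y)}=\int_0^1\varphi_x(1-s)\,dF_x(s)=\int_0^1\varphi_x\big(1-q_x(v)\big)\,dv. \]
Concavity gives $F_x(v)\geq v$, that is, $q_x(v)\leq v$. So the last integrand is at most $2(1-v)^{-r}$, and dominated convergence applies again. Recall that $F_x(s)\to s^{\rho}$ for $s\in(0,1]$. If $\rho=0$, then $q_x(v)\to0$ and the limit of the integral is $1$. If $\rho>0$, then $q_x(v)\to v^{1/\rho}$ and the limit is
\[ \int_0^1\big(1-v^{1/\rho}\big)^{-\rho}\,dv=\rho\int_0^1s^{\rho-1}(1-s)^{-\rho}\,ds=\frac{\pi\rho}{\sin(\pi\rho)}.\qedhere \]
\end{proof}

\end{document}
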